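\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[pdfborder={0 0 .5}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Creg}{\mathcal C_{\mathrm{reg}}}
\newcommand{\Dreg}{\mathcal D_{\mathrm{reg}}}
\newcommand{\infcohom}[1]{H^2_{(\infty)}(#1;\R)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title{Bounded cohomology, quasi-cocycles and acylindrical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated group whose second bounded cohomology with coefficients in the regular representation is non-zero, although all its quasi-cocycles with these coefficients are bounded. Hence the classes $\Creg$ of Monod--Shalom and $\Dreg$ of Thom are different. In the positive direction, we show that a non-trivial quasi-cocycle with values in $\ell^1(G)$ produces a free subgroup whose cosets satisfy the projection axioms. For families of trees, we derive these axioms from relative $\ell^\infty$-cohomology.
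\end{abstract}

\maketitle

\section{Introduction}

The hyperbolicity of a finitely presented group can be read off from its $\ell^\infty$-cohomology, by Gersten \cite{Ger96}, or from its bounded cohomology, by Mineyev \cite{Min02}. Milizia, Petrosyan, Sisto and Vankov \cite{MPSV} extended the first criterion to acylindrical hyperbolicity. Their condition refers to a family of subgroups and to a generating set, usually infinite, and both have to be supplied in advance. We study what remains when these auxiliary data are removed.

Two conditions on the group alone have served as cohomological definitions of negative curvature. The class $\Creg$ of Monod and Shalom \cite{MS06} consists of the countable groups $G$ with $H^2_b(G;\ell^2(G))\neq0$. A non-amenable group lies in Thom's class $\Dreg$ \cite{Tho09} if it has an unbounded quasi-cocycle with values in $\ell^2(G)$. Both classes contain all acylindrically hyperbolic groups \cite{Ham08,HO13,BBF16}, and the question of whether they coincide goes back to Thom's paper. Our main result answers it in the negative.

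\begin{thm}\label{thm:main}
There is a finitely generated group $G$ such that the following hold whenever $V$ is a mixing unitary representation of $G$, or $V=\ell^p(G)$ with $1\le p<\infty$:
\begin{enumerate}
\item $V$ embeds linearly in $H^2_b(G;V)$;
\item every quasi-cocycle on $G$ with values in $V$ is bounded.
\end{enumerate}
In particular $G$ lies in $\Creg$ but not in $\Dreg$, and $G$ is not acylindrically hyperbolic.
\end{thm}

None of the non-zero classes in Theorem \ref{thm:main} comes from a quasi-cocycle. Our second result shows that, with $\ell^1$ coefficients, a single class which does come from a quasi-cocycle recovers a good part of the geometry of an acylindrically hyperbolic group. Its hypothesis holds for all such groups, by Hull and Osin \cite{HO13}.

\begin{thm}\label{thm:l1}
Let $G$ be a finitely generated group for which the comparison map $H^2_b(G;\ell^1(G))\to H^2(G;\ell^1(G))$ is not injective. Then the amenable radical $K$ of $G$ is finite, and $G/K$ contains a free subgroup of rank two whose cosets, in a locally finite Cayley graph, satisfy the equivalent conditions of Theorem \ref{thm:trees}.
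\end{thm}

Quasi-cocycles in $\ell^2(G)$ would not suffice, since there are finitely generated torsion groups with positive first $\ell^2$-Betti number \cite{Osi09}. As an application we obtain the following.

\begin{corollary}\label{cor:ME}
Among finitely generated groups, the hypothesis of Theorem \ref{thm:l1} is invariant under integrable measure equivalence. In particular, a group which is integrably measure equivalent to an acylindrically hyperbolic group contains a non-abelian free subgroup.
\end{corollary}

The conditions just mentioned are given by our last result, which has no hyperbolicity or finiteness assumption on the ambient graph.

\begin{thm}\label{thm:trees}
Let $X$ be a connected graph and $\Y$ a collection of disjoint, uniformly properly embedded subtrees. Let $J$ be the set of edges of these subtrees. The following are equivalent:
\begin{enumerate}
\item the natural map $\infcohom{X,\Y}\to\infcohom{X}$ is injective;
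\item there is $C$ such that $|\gamma\cap J|\le C|\gamma\setminus J|$ for every embedded cycle $\gamma$;
\item there is a Lipschitz map from the vertices of $X$ to those of a simplicial tree which embeds each $Y\in\Y$ isometrically, so that distinct members of $\Y$ have at most one point in common.
\end{enumerate}
\end{thm}

Closest-point projections in the tree satisfy the axioms of Bestvina, Bromberg and Fujiwara \cite{BBF15}. So, for trees, Theorem \ref{thm:trees} is a converse to \cite[Proposition 3.15]{MPSV}, which extends cocycles starting from those axioms.

We do not obtain an intrinsic characterisation of acylindrical hyperbolicity. The projections above need not be equivariant, and Example \ref{ex:noneq} shows that this cannot be repaired in Theorem \ref{thm:trees}. We do not know whether the hypothesis of Theorem \ref{thm:l1} implies acylindrical hyperbolicity, nor whether the group in Theorem \ref{thm:main} can be taken finitely presented.

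\subsection{A few words on the proof of Theorem \ref{thm:main}}
The model is $\mathrm{PSL}_2(\R)$ acting on the circle. Transitivity on pairs of points keeps quasimorphisms bounded, while the orientation of triples still gives a non-zero bounded class. We build a discrete analogue, in which the cocycle also records the location of a ``centre'' of the triple.

To move one pair of points to another we adjoin a free generator, as Rips, Segev and Tent do in their construction of sharply $2$-transitive groups \cite{RST17}. This replaces the underlying set by a tree of copies of itself, glued along pairs. The step is repeated infinitely often, so the cocycle has to be extended with no increase at all in its norm. For gluings along single points this is done by evaluating at the median of the tree, as in \cite{BBFIPP}. The new ingredient is Proposition \ref{prop:glue}, which achieves it for pairs by means of random retractions. Finite generation comes from indexing the steps by $\Z$ and adjoining the shift.

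\subsection{Structure of the paper}
Section \ref{sec:glue} contains the gluing result, and Section \ref{sec:group} the proof of Theorem \ref{thm:main}. In Section \ref{sec:trees} we deduce Theorem \ref{thm:trees} from a theorem of Seymour in matching theory. Theorem \ref{thm:l1} and Corollary \ref{cor:ME} are proved in Section \ref{sec:l1}.

\section{Gluing bounded cocycles}\label{sec:glue}

We first fix conventions. Groups act on Banach spaces by linear isometries, and a unitary representation is \emph{mixing} if its matrix coefficients vanish at infinity. The bounded cohomology $H^\bullet_b(G;V)$ is computed by bounded equivariant maps $G^{k+1}\to V$, with the usual coboundary $\delta$. A \emph{quasi-cocycle} is an equivariant map $q\colon G^2\to V$ whose \emph{defect} $D=\sup\norm{\delta q}$ is finite. Writing $q(g)=q(1,g)$, this means that
\[\norm{q(gh)-q(g)-gq(h)}\le D\qquad\text{for all } g,h\in G.\]
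The kernel of the comparison map in degree two consists of the classes $[\delta q]$.

A \emph{unit cocycle} on a set $\Omega$, with \emph{index set} $Z$, is an alternating map $c\colon\Omega^3\to\ell^1(Z)$ with $\delta c=0$ and $\sup\norm{c}\le1$. It vanishes on triples with a repeated entry.

\begin{definition}
A \emph{thin tree of sets} consists of a countable tree $T$, a non-empty set $\Omega_v$ for each vertex $v$, and, for each edge with endpoints $v,v'$, a bijection between a subset of $\Omega_v$ and a subset of $\Omega_{v'}$ having one or two elements. Its \emph{union} $\Omega$ is obtained from $\bigsqcup_v\Omega_v$ by making these identifications.
\end{definition}

The \emph{identification graph} has vertex set $\bigsqcup_v\Omega_v$ and one edge for each identification of two points. It maps to $T$ in a locally injective way, so it is a forest and each component embeds in $T$. Thus each $\Omega_v$ embeds in $\Omega$, and $T_x=\{v:x\in\Omega_v\}$ spans a subtree for each $x\in\Omega$. This subtree contains an edge $e$ exactly when $x$ lies in the set $\Omega_e$ glued along $e$.

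Choose a linear order on the edges of $T$. For each oriented edge $\vec e$ choose a point $p(\vec e)\in\Omega_e$, in such a way that the two orientations of $e$ together give all of $\Omega_e$. We define retractions $r_v\colon\Omega\to\Omega_v$ by induction on $d(v,T_x)$. If $x\in\Omega_v$, then $r_v(x)=x$. Otherwise, let $\vec e$ be the largest edge on the geodesic from $v$ to $T_x$, oriented away from $v$, and set
\[r_v(x)=r_v(p(\vec e)).\]
This is legitimate because $T_{p(\vec e)}$ contains $e$, and so is closer to $v$ than $T_x$ is.

\begin{lemma}\label{lemma:one}
For each three-element subset of $\Omega$, there is at most one vertex $v$ such that $r_v$ is injective on it.
\end{lemma}

\begin{proof}
Suppose that $r_v$ and $r_{v'}$ are both injective on $\Delta=\{x,y,z\}$, with $v\ne v'$. The retractions are unchanged if we pass to a finite subtree containing $v,v'$ and meeting $T_x,T_y,T_z$. So we may assume that $T$ is finite and argue by induction on its number of edges.

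Let $e$ be the largest edge. Let $L,R\subseteq\Omega$ be the unions of the vertex sets on its two sides, with $v$ on the side of $L$. Then $L\cap R=\Omega_e=\{p,p'\}$, where $p$ is the point chosen for the orientation from $L$ to $R$ and $p'$ is the point chosen for the opposite one. Let $\rho_L\colon\Omega\to L$ fix $L$ and send $R\setminus L$ to $p$. Let $\rho_R\colon\Omega\to R$ fix $R$ and send $L\setminus R$ to $p'$. By definition, $r_w=r_w\circ\rho_L$ for vertices $w$ on the side of $L$, and $r_w=r_w\circ\rho_R$ for the others.

If $v'$ is on the side of $L$, then $\rho_L(\Delta)$ contradicts the inductive hypothesis for that side. Otherwise, $\rho_L$ and $\rho_R$ are both injective on $\Delta$. Then $\Delta$ has at most one point in $(R\setminus L)\cup\{p\}$ and at most one in $(L\setminus R)\cup\{p'\}$. These two sets cover $\Omega$, which is again a contradiction.
\end{proof}

No choice of order need be invariant under a given group, but we can average over the choices.

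\begin{prop}\label{prop:glue}
Suppose that each vertex set $\Omega_v$ of a thin tree of sets carries a unit cocycle $c_v$ with index set $Z_v$. Then the union $\Omega$ carries a unit cocycle $c$, with index set $\bigsqcup_vZ_v$, which agrees with $c_v$ on each $\Omega_v^3$. It is equivariant for any group acting on all these data.
\end{prop}

\begin{proof}
Order the edges by independent uniform labels in $[0,1]$. For each edge with $|\Omega_e|=2$, choose one of the two possible assignments of $p$ by an independent fair coin. Define the $Z_v$-component of $c$ by
\[c(x,y,z)|_{Z_v}=\mathbb E\,c_v(r_vx,r_vy,r_vz).\]
This is an average of finitely many values. Each component is an alternating cocycle, and the law of the choices is invariant under all automorphisms. For distinct $x,y,z$, Lemma \ref{lemma:one} gives
\[\norm{c(x,y,z)}\le\sum_v\mathbb P\big(r_v\text{ is injective on }\{x,y,z\}\big)\le1.\]
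If moreover $x,y,z\in\Omega_v$, then $r_v$ fixes them, so all other components vanish by the same lemma.
\end{proof}

\section{A group with bounded classes but no quasi-cocycles}\label{sec:group}

In this section we define the group of Theorem \ref{thm:main}, construct a cocycle on it, and then verify the two assertions.

\subsection{The group}
Let $C$ be an infinite finitely generated group with property (T), such as $\mathrm{SL}_3(\Z)$. For $i\in\Z$, the \emph{generators of level $i$} are four letters $a_i,b_i,u_i,v_i$ and a finite generating set of a copy $C_i$ of $C$. For $m\ge0$ put
\[s_{i,m}=b_i^{2m}a_ib_i^{-2m},\qquad t_{i,m}=b_i^{2m+1}a_ib_i^{-2m-1}.\]
For fixed $i$, these elements freely generate a subgroup of the free group $F(a_i,b_i)$. Let
\[x_{0,0}=u_0,\qquad x_{0,1}=v_0,\qquad x_{0,2}=u_0^{-1}v_0,\]
and let $x_{0,3},x_{0,4},\dots$ list the words $wu_0$, where $w$ is a word in the generators of negative level. Let $x_{i,m}$ be obtained from $x_{0,m}$ by raising all levels by $i$.

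We define $N$ by these generators, the relations of the groups $C_i$, and the following:
\begin{itemize}
\item[(R1)] $C_i$ commutes with $a_j,b_j$ for $j\le i$, and with $C_j$ for $j<i$;
\item[(R2)] $x_{i,m}=s_{i,m}\,u_i\,t_{i,m}$ for all $i\in\Z$ and $m\ge0$.
\end{itemize}
Raising levels by one is an automorphism $\tau$ of $N$. We set $G=N\rtimes\langle\tau\rangle$. This group is generated by $\tau$ and the generators of level $0$.

Let $A\le N$ be generated by all the $a_i$, $b_i$ and $C_i$, and let $P=A\rtimes\langle\tau\rangle$. Every element of $N$ is a word $w$ in the generators of level less than some $i$, and then (R2) gives $w\in Au_iAu_i^{-1}$. Since $u_i=\tau^iu_0\tau^{-i}$, it follows that
\begin{equation}\label{eq:bg}
G=P\,u_0\,P\,u_0^{-1}P.
\end{equation}

\subsection{The cocycle}
For an interval of integers $[l,r]$, let $N_{[l,r]}$ be the group presented by the generators with levels in $[l,r]$ and the relations that involve only them. Then $N$ is the direct limit of the groups $N_{[-n,n]}$. Define $A_{[l,r]}$ in the same way from the $a_i,b_i,C_i$ and (R1), so that
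\[A_{[l,i]}=\big(A_{[l,i-1]}*F(a_i,b_i)\big)\times C_i.\]
In a coset space, $o$ will denote the trivial coset. We write $\mathbf 1_z$ for the indicator function of a point $z$.

\begin{lemma}\label{lemma:window}
The group $A_{[l,r]}$ embeds in $N_{[l,r]}$. The set $N_{[l,r]}/A_{[l,r]}$ carries an equivariant unit cocycle $c$, with index set $N_{[l,r]}\times[l,r]$, such that $c(o,u_io,v_io)=\mathbf 1_{(1,i)}$ for all $i\in[l,r]$.
\end{lemma}

\begin{proof}
For the empty interval both groups are trivial. Suppose that the lemma holds for $\Gamma=N_{[l,i-1]}$ and $B=A_{[l,i-1]}$. We add level $i$ in three steps, dropping the subscript $i$. Each step applies Proposition \ref{prop:glue} to a Bass--Serre tree, in which the cosets of the previous group carry the translates of the previous cocycle. Hence the prescribed values are kept.

\smallskip
\noindent\textbf{Step 1: adding a triangle.} Let $\Gamma_1=\Gamma*F(u,v)$. It acts on the bipartite tree with vertex set $\Gamma_1/\Gamma\sqcup\Gamma_1$, in which $g$ is adjacent to $g\Gamma$, $gu\Gamma$ and $gv\Gamma$. To the vertex $g\Gamma$ assign the set $g\Gamma/B$. To the vertex $g$ assign a set with three elements, glued to $gB$, $guB$ and $gvB$ respectively. The sign of a permutation is a unit cocycle on this three-element set, and we give it the index set $\{(g,i)\}$. The union is $\Gamma_1/B$. We obtain an equivariant unit cocycle on it, with index set $\Gamma_1\times[l,i]$, which has all the prescribed values.

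\smallskip
\noindent\textbf{Step 2: identifying pairs.} Let $I$ be the set of those $m$ for which $x_m$ involves only levels in $[l,i]$. Let $\Gamma_2$ be the free product of $\Gamma_1$ and the free group on new letters $s_m$, for $m\in I$. Put $t_m=u^{-1}s_m^{-1}x_m$.

The Bass--Serre tree has vertex set $\Gamma_2/\Gamma_1$, and an edge from $g\Gamma_1$ to $gs_m\Gamma_1$ for each $g\in\Gamma_2$ and $m\in I$. Assign the set $g\Gamma_1/B$ to the vertex $g\Gamma_1$, and along the edge just described glue
\[gB\ \text{ to }\ gs_mB,\qquad gx_mB\ \text{ to }\ gs_muB.\]
Neither $x_m$ nor $u$ lies in $\Gamma$, so this is a bijection between two-element sets.

Putting $g'=gs_mu$, the second identification glues $g'B$ to $g't_mB$. So the identification graph has vertex set $\Gamma_2/B$, with an edge from $gB$ to $gyB$ for each $g\in\Gamma_2$ and each $y\in\{s_m,t_m:m\in I\}$. Its components correspond to the cosets of $B_2=\langle B,s_m,t_m:m\in I\rangle$. Thus the union is $\Gamma_2/B_2$, and this set carries the required cocycle. Moreover, the component of $B$ is a tree on which $B_2$ acts with one orbit of vertices, and with one free orbit of edges for each $y$. By Bass--Serre theory,
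\[B_2=B*F(s_m,t_m:m\in I).\]

\smallskip
\noindent\textbf{Step 3: enlarging the stabiliser.} By the last formula, $B_2$ embeds in $B_3=A_{[l,i]}$, by the identity on $B$ and by $s_m\mapsto s_{i,m}$, $t_m\mapsto t_{i,m}$. Let $\Gamma_3=\Gamma_2*_{B_2}B_3$. Comparing presentations gives $\Gamma_3=N_{[l,i]}$, and $B_3$ embeds in it. In the Bass--Serre tree, assign $g\Gamma_2/B_2$ to the vertex $g\Gamma_2$, and a single point, with empty index set, to the vertex $gB_3$. Along the edge $gB_2$, glue this point to $gB_2$. The union is $\Gamma_3/B_3$, and Proposition \ref{prop:glue} completes the induction.
\end{proof}

Each $A_{[l,r]}$ is a retract of the larger ones, so the lemma shows that it embeds in $N$. In particular the subgroups $C_i$ are infinite, and $a_0$ has infinite order.

\begin{prop}\label{prop:cocycle}
There is a $G$-equivariant unit cocycle $c\colon(G/P)^3\to\ell^1(G)$ with $c(o,u_0o,v_0o)=\mathbf 1_1$.
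\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of $N$-equivariant unit cocycles on $N/A$, with index set $N\times\Z$, such that $c(o,u_io,v_io)=\mathbf 1_{(1,i)}$ for all $i$. It is convex, and it is compact for coordinatewise convergence.

To see that $\mathcal K$ is non-empty, let $c_n$ be the cocycle of Lemma \ref{lemma:window} for $[-n,n]$. Represent $x,y,z,g\in N$ by words, and let $c(xo,yo,zo)(g,i)$ be the limit of $c_n(xo,yo,zo)(g,i)$ along a fixed non-principal ultrafilter. Words which are equal in $N$ are equal in $N_{[-n,n]}$ for large $n$. So $c$ is well defined, equivariant, alternating and closed. Words which are distinct in $N$ are distinct in $N_{[-n,n]}$, so the norm bound also passes to the limit. Hence $c\in\mathcal K$.

Identify $N/A$ with $G/P$, and $N\times\Z$ with $G$ by $(g,i)\mapsto g\tau^i$. The formula
\[(\tau c)(x,y,z)=\tau\, c(\tau^{-1}x,\tau^{-1}y,\tau^{-1}z)\]
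defines a continuous affine self-map of $\mathcal K$. It has a fixed point by the Markov--Kakutani theorem, and a fixed point is $G$-equivariant.
\end{proof}

\subsection{The two assertions}
Let $V$ be as in Theorem \ref{thm:main}. We will use that
\begin{equation}\label{eq:mix}
\liminf_{g\to\infty}\norm{g\xi-\xi}\ge\norm{\xi}\qquad\text{for all }\xi\in V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
For $\xi\in V$, define a bounded cocycle on $G$ by
\[c_\xi(x,y,z)=\sum_{g\in G}c(xo,yo,zo)(g)\;g\xi.\]
It depends linearly on $\xi$, and $c_\xi(1,u_0,v_0)=\xi$. Suppose that $c_\xi=\delta\beta$ with $\beta$ bounded and equivariant. We show that $\xi=0$. The case $V=\ell^1(G)$ follows from the case $V=\ell^2(G)$ by inclusion, so we may assume that $V$ is uniformly convex.

Since $c_\xi$ vanishes on $P^3$, the map $h\mapsto\beta(1,h)$ is a bounded cocycle on $P$. By uniform convexity it has the form $h\eta-\eta$. Subtracting $y\eta-x\eta$ from $\beta(x,y)$, we may assume that $\beta(x,xh)=0$ for all $x\in G$ and $h\in P$. The identities $c_\xi(x,xh,y)=c_\xi(x,y,yh)=0$ then show that $\beta(x,y)$ depends only on the cosets $xP$ and $yP$. Therefore (R2) gives
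\[\beta(1,x_{0,m})=\beta(s_{0,m},s_{0,m}u_0)=s_{0,m}\,\beta(1,u_0).\]
For $m=0$ this says that $\beta(1,u_0)$ is fixed by $a_0$, so it vanishes by \eqref{eq:mix}. For $m=1,2$ we get $\beta(1,v_0)=0$ and $\beta(u_0,v_0)=0$. Hence $\xi=\delta\beta(1,u_0,v_0)=0$.
\end{proof}

The second assertion follows from a standard propagation argument, compare \cite{PT11,Tho09}.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $q$ be a quasi-cocycle of defect $D$. If $k\in C_0$ and $s$ is a generator of $C_1$, then $sk=ks$, and so
\[\norm{sq(k)-q(k)}\le2\norm{q(s)}+2D.\]
The group $C_1$ has no almost invariant vectors in $V$. This follows from property (T) in the unitary case, and from non-amenability for $\ell^p(G)$. Hence $q$ is bounded on $C_0$.

Now suppose that $gHg^{-1}=H'$, where $H,H'$ are infinite subgroups on which $\norm q\le M$. Expanding both sides of $q(gh)=q(h'g)$ gives $\norm{h'q(g)-q(g)}\le2M+2D$ for all $h'\in H'$. By \eqref{eq:mix}, $\norm{q(g)}\le2M+2D$.

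We apply this three times. Each $C_i$ with $i\neq0$ centralises $C_0$, so $q$ is bounded on $\bigcup_iC_i$. Each element of $A$ centralises some $C_i$, so $q$ is bounded on $A$. Finally $\tau^iC_0\tau^{-i}=C_i$, so $q$ is bounded on $\langle\tau\rangle$. Thus $q$ is bounded on $P$, and by \eqref{eq:bg} it is bounded on $G$.
\end{proof}

The final sentence of Theorem \ref{thm:main} follows, because acylindrically hyperbolic groups have unbounded quasi-cocycles in $\ell^2(G)$ \cite{HO13}.

\section{Trees from $\ell^\infty$-cohomology}\label{sec:trees}

The purpose of this section is to prove Theorem \ref{thm:trees}. We use the complexes of \cite{MPSV}. An $\ell^\infty$-cochain on $X$ is a real function on tuples of vertices which, for each $R$, is bounded on the tuples of diameter at most $R$. It is \emph{relative} if it vanishes on all tuples contained in a single $Y\in\Y$. The trees are \emph{uniformly properly embedded} if their intrinsic metrics $d_Y$ are bounded by one non-decreasing function of $d_X$. Graphs may have loops and multiple edges.

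\begin{lemma}\label{lemma:ext}
Condition (1) of Theorem \ref{thm:trees} is equivalent to the following: for every family of uniformly Lipschitz functions $f_Y\colon(Y,d_Y)\to\R$, there is a Lipschitz function $f$ on $X$ such that each $f|_Y-f_Y$ is constant.
\end{lemma}

\begin{proof}
Assume (1). Set $\phi(x,y)=f_Y(y)-f_Y(x)$ if $x,y$ lie in a common $Y$, and $\phi(x,y)=0$ otherwise. By uniform properness $\phi$ is an $\ell^\infty$-cochain, and $\delta\phi$ is relative. So $\delta\phi=\delta\psi$ for a relative cochain $\psi$. The cocycle $\phi-\psi$ equals $\delta f$ for a Lipschitz function $f$, which is as required.

Conversely, suppose that $\delta\phi$ is relative. Then $\phi|_Y=\delta f_Y$ for uniformly Lipschitz functions $f_Y$. With $f$ as in the statement, $\phi-\delta f$ is a relative primitive of $\delta\phi$.
\end{proof}

The combinatorial input is Seymour's theorem on $T$-joins \cite{Sey81}, in the following form. By a cut we mean the set of edges leaving a set of vertices.

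\begin{thm}[Seymour]\label{thm:seymour}
Let $J'$ be a set of edges in a finite bipartite graph, such that no embedded cycle has more than half of its edges in $J'$. Then there are $|J'|$ pairwise disjoint cuts, each containing exactly one edge of $J'$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
$(1)\Rightarrow(2)$. Orient the edges of $J$. By Lemma \ref{lemma:ext}, taking increments along these edges is a surjection from the Banach space of Lipschitz functions modulo constants onto $\ell^\infty(J)$. By the open mapping theorem, there is $C$ such that every choice of increments $\pm1$ is realised by a $C$-Lipschitz function. Given an embedded cycle $\gamma$, choose increment $+1$ on each edge of $\gamma\cap J$, in the direction of $\gamma$. The increments around $\gamma$ sum to zero, so $|\gamma\cap J|\le C|\gamma\setminus J|$.

$(2)\Rightarrow(3)$. We may take $C$ to be a positive integer. Say that two sets of vertices \emph{cross} if all four intersections of the sets and their complements are non-empty. We claim that there are sets of vertices $A_e$, for $e\in J$, such that:
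\begin{itemize}
\item[(a)] $e$ is the only edge of $J$ leaving $A_e$;
\item[(b)] every edge outside $J$ leaves at most $2C$ of the sets;
\item[(c)] no two of the sets cross.
\end{itemize}
A violation of any of these conditions involves finitely many edges and vertices. By Tychonoff's theorem it is therefore enough to treat finite graphs satisfying (2).

Subdivide each edge of $J$ into $2$ edges and each other edge into $2C$ edges. The resulting graph is bipartite, and Theorem \ref{thm:seymour} applies to the set $J'$ of halves of edges of $J$. Keeping one cut for each $e\in J$ gives a family satisfying (a) and (b). Among all such families, choose one minimising $\sum_e|A_e||A_e^c|$.

Suppose that $A_e$ and $A_f$ cross. After taking complements, we may assume that $A_e$ contains no endpoint of $f$ and $A_f$ contains no endpoint of $e$. Replace the two sets by $A_e\setminus A_f$ and $A_f\setminus A_e$. The endpoints of $e$ and of $f$ are still separated by the respective sets, and no pair of vertices is separated more often than before. So (a) and (b) persist. A vertex of $A_e\cap A_f$ and a vertex outside $A_e\cup A_f$ are now separated less often, which contradicts minimality. This proves the claim.

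Two vertices at distance $d$ are separated by at most $2Cd$ of the sets. By (c), the partitions $\{A_e,A_e^c\}$ are thus the edges of a dual tree $T$; see \cite[Chapter II]{DD89}. It comes with a map $\Psi$ from the vertices of $X$, such that $d(\Psi x,\Psi y)$ is the number of sets separating $x$ from $y$. So $\Psi$ is Lipschitz. By (a) it sends distinct edges of $J$ to distinct edges of $T$, which gives (3).

$(3)\Rightarrow(1)$. The images of the $Y$ share no edge. So uniformly Lipschitz functions $f_Y$ prescribe bounded increments on some edges of the target tree. Put increment $0$ on the remaining edges, integrate, and pull back to $X$. Then apply Lemma \ref{lemma:ext}.
\end{proof}

Given (3), let $\pi_Y(x)\in Y$ be the closest-point projection of $\Psi(x)$ to $\Psi(Y)$. These maps are uniformly Lipschitz, and $\pi_Y(W)$ is a single point for $W\ne Y$. If $\pi_Y(x)\neq\pi_Y(W)$, then $\pi_W(x)=\pi_W(Y)$. Only finitely many $\pi_Y$ distinguish two given vertices. These are the projection axioms.

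\begin{example}\label{ex:noneq}
For $n\ge1$ and $1\le i\le4$, let
\[y_i=s_it^{10n+1}s_it^{10n+2}\cdots s_it^{10n+10}s_i,\qquad r_n=v^{-n}[y_1,y_2][y_3,y_4],\]
and let $H=\langle v,t,s_1,\dots,s_4\mid r_n,\ n\ge1\rangle$. A piece containing a subword $(s_it^ks_i)^{\pm1}$ is contained in $y_i^{\pm1}$, and all other pieces of $r_n$ are shorter than $y_i$. So the presentation is $C'(1/7)$.

By Greendlinger's lemma \cite[Chapter V]{LS77}, each step of Dehn's algorithm shortens a word by at least a seventh of the relator used. Hence an embedded cycle $\gamma$ in the Cayley graph is, as a $1$-chain, a sum of relator cycles of total length at most $7|\gamma|$. Less than a fourteenth of each relator consists of $v$-edges, so at most half of the edges of $\gamma$ are $v$-edges. The cosets of $\langle v\rangle$ therefore satisfy Theorem \ref{thm:trees}.

However, every power $v^n$ is a product of two commutators, so every quasimorphism of $H$ is bounded on $\langle v\rangle$. By the extension theorem of \cite{HO13}, $\langle v\rangle$ is not hyperbolically embedded in $H$.
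\end{example}

\section{Quasi-cocycles with values in $\ell^1$}\label{sec:l1}

In this section we prove Theorem \ref{thm:l1}, by finding two elements whose translates cannot cancel under the quasi-cocycle. As in the theory of random groups, we take the elements to be long random words.

\subsection{Reductions}
If $K$ is an amenable normal subgroup and $V$ is a dual module, then $H^\bullet_b(G;V)\cong H^\bullet_b(G/K;V^K)$; see \cite{Mon01}. Under the hypothesis of Theorem \ref{thm:l1}, it follows that the amenable radical $K$ is finite and that $G$ is infinite. The hypothesis also provides an unbounded quasi-cocycle $q$. Averaging $q(xk,yk')$ over $k,k'\in K$ changes it by a bounded amount, and gives a quasi-cocycle of $G/K$ with values in $\ell^1(G)^K\cong\ell^1(G/K)$.

We may thus assume that $K$ is trivial. Then $G$ is non-amenable, and all its non-trivial conjugacy classes are infinite. After another bounded change, $q(y,x)=-q(x,y)$. If $D$ is the defect, then the sum of $q$ over the sides of any $m$-gon has norm at most $mD$.

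Fix $\varepsilon=1/100$ and a finite symmetric generating set $S\ni1$, with uniform measure $\mu$. Let $\lambda$ be the regular representation on $\ell^2(G)$. By non-amenability, there is $k\ge1$ with $\theta:=\norm{\lambda(\mu)}^k\le\varepsilon/16$. Choose $g$ with $\norm{q(g)}$ very large, and truncate $q(g)$ to a finitely supported vector $\xi$, so that $M=\norm\xi$ satisfies
\begin{equation}\label{eq:xi}
\norm{q(gt)-\xi}+D\le\varepsilon M\qquad\text{for all }t\in S^k.
\end{equation}
Let $W=\supp\xi$ and $B=WW^{-1}$. We say that $x,y\in G$ \emph{touch} if $xW\cap yW\neq\emptyset$, that is, if $x^{-1}y\in B$.

\subsection{A random path}

\begin{lemma}\label{lemma:path}
For all large $n$ there are $x_0=1,x_1,\dots,x_{2n}\in G$ with the following properties.
\begin{enumerate}
\item If $0\le j-i\le n$, then $\norm{q(x_i,x_j)-\sum_{i\le l<j}x_l\xi}\le\varepsilon Mn$.
\item If $i\le j$, then $\norm{\sum_{i\le l<j}x_l\xi}\ge M(j-i)-\varepsilon Mn$.
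\item At most $\varepsilon n$ pairs $(x_i,x_j)$ with $i<n\le j$ touch.
\item For each $h\neq1$, at most $\varepsilon n$ of the $x_i$ touch some $hx_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x_i)$ be the random walk whose increments have law $\nu=\delta_g*\mu^{*k}$. Then (1) always holds, by \eqref{eq:xi}. Since $\norm{\lambda(\nu)}\le\theta$, a product of $\ell$ consecutive increments takes any given value with probability at most $\theta^\ell$. The expected number of pairs in (3) is therefore bounded independently of $n$, and (3) holds with probability tending to $1$.

Let $O_{ij}=\norm{\min(|x_i\xi|,|x_j\xi|)}$ and $f=\sqrt{|\xi|}$. For $i<j$,
\[\mathbb E\,O_{ij}\le\mathbb E\,\langle x_if,x_jf\rangle\le\theta^{j-i}M.\]
So $2\sum_{i<j<2n}O_{ij}$ has expectation at most $8\theta Mn$, and it is at most $\varepsilon Mn$ with probability at least $1/2$. In that case (2) holds, because real numbers satisfy
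\[\Big|\sum_i\alpha_i\Big|\ge\sum_i|\alpha_i|-2\sum_{i<j}\min(|\alpha_i|,|\alpha_j|).\]

It remains to show that (4) holds with probability tending to $1$. Consider quadruples $(i,i',j,j')$ with $i'-i\ge3\sqrt n$ and $|i'-j|\ge\sqrt n$. Call one \emph{matched} if, for some $h\ne1$, the element $x_i$ touches $hx_j$ and $x_{i'}$ touches $hx_{j'}$. If (4) fails and $n$ is large, there are at least $\varepsilon^2n^2/4$ matched quadruples. So it suffices to show that their expected number is $o(n^2)$.

A matched quadruple satisfies $x_i^{-1}x_{i'}\in B\,x_j^{-1}x_{j'}B$. Let $\ell$ be the largest length of a run of consecutive increments which all occur in one of the products $x_i^{-1}x_{i'}$, $x_j^{-1}x_{j'}$, and none of which occurs in the other. Conditioning on the remaining increments, the quadruple is matched with probability at most $|B|^2\theta^\ell$. Hence the quadruples with $\ell\ge\sqrt n$ contribute $o(1)$.

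If $\ell<\sqrt n$, then our two restrictions force $j<j'$ and $\ell=\max(|i-j|,|i'-j'|)$. Fix $L$. The quadruples with $L<\ell<\sqrt n$ contribute at most
\[(2n+1)^2|B|^2\sum_{\ell>L}8\ell\,\theta^\ell,\]
which is an arbitrarily small multiple of $n^2$ if $L$ is large.

For a matched quadruple with $\ell\le L$, both $x_i^{-1}hx_i$ and $x_{i'}^{-1}hx_{i'}$ lie in a finite set $B_L\subseteq G\setminus\{1\}$ that does not depend on $n$. They are conjugate by $x_i^{-1}x_{i'}$. Let $p(m)$ be the probability that a product of $m$ increments conjugates some element of $B_L$ into $B_L$. The support of $\nu$ generates $G$, and the conjugation representation on $\ell^2(G\setminus\{1\})$ has no non-zero invariant vector. By the mean ergodic theorem, the Ces\`aro means of $p(m)$ tend to zero. So these quadruples contribute at most $(2L+1)^2(2n+1)\sum_{m\le2n}p(m)=o(n^2)$.
\end{proof}

\subsection{Strands}
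Fix such a path, with $n>20$ large enough that $\max_{y\in B}\norm{q(y)}+2D\le\varepsilon Mn$. For each $h\in G$ we have two \emph{strands}, namely the sequences $(hx_l)_{0\le l<n}$ and $(hx_l)_{n\le l<2n}$. Strands are indexed by $G\times\{1,2\}$, and their terms are called \emph{blocks}. By (3) and (4), at most $\varepsilon n$ blocks of a strand touch any one other strand.

\begin{lemma}\label{lemma:leaf}
In every non-empty finite family of strands, some strand has fewer than $n/4$ blocks touching the other strands of the family.
\end{lemma}

\begin{proof}
Suppose not. Starting at any block of any strand in the family, we can then move along the strand by at least $n/10$ places, to a block which touches another strand in the family. Switching to that strand and repeating, we obtain an infinite sequence of segments $P_1,P_2,\dots$. Each has length at least $n/10$, consecutive ones lie on different strands, and the last block of each touches the first block of the next.

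For a segment $P$ running from $hx_i$ to $hx_j$, let $W(P)$ be the union of the sets $yW$ over its blocks $y$. Let $\xi(P)=\sum_{i\le l<j}hx_l\xi$ if $i\le j$, and let $\xi(P)$ change sign when $P$ is reversed.

Since the family is finite, $W(P_r)$ meets $W(P_s)$ for some $s\ge r+2$. Choose such a pair with $s-r$ minimal. Shorten $P_r$ and $P_s$ so that the first block of $P_r$ touches the last block of $P_s$. The $m=s-r+1\ge3$ segments, and the jumps between them, form a $2m$-gon. By Lemma \ref{lemma:path}(1) and the choice of $n$,
\[\Big\lVert\sum_{t=r}^s\xi(P_t)\Big\rVert\le2\varepsilon Mn\,m.\]

On the other hand, let $r<t<s$. By minimality, the only segments among $P_r,\dots,P_s$ which touch $P_t$ are its two neighbours, and they touch at most $2\varepsilon n$ of its blocks. By Lemma \ref{lemma:path}(2), the part of $\xi(P_t)$ supported away from all the other segments has norm at least $(1/10-3\varepsilon)Mn$. Hence
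\[(m-2)(1/10-3\varepsilon)\le2\varepsilon m\le6\varepsilon(m-2),\]
which is false for $\varepsilon=1/100$.
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{thm:l1}]
Let $a=x_n$ and $b=x_n^{-1}x_{2n}$. Let $X$ be the Cayley graph for $S\sqcup\{a,b\}$, and let $J$ be the set of its $a$-edges and $b$-edges. These correspond bijectively to strands. For $e\in J$, let $\xi(e)$ be the sum of the vectors $y\xi$ over the blocks $y$ of its strand. Then $\norm{\xi(e)}\ge(1-\varepsilon)Mn$, and $\xi(e)$ is within $\varepsilon Mn$ of the value of $q$ on $e$.

For a finite set $E\subseteq J$ and any signs, we claim that
\[\Big\lVert\sum_{e\in E}\pm\xi(e)\Big\rVert\ge(1/2-\varepsilon)Mn\,|E|.\]
Indeed, let $e\in E$ be given by Lemma \ref{lemma:leaf}. The restriction of $\xi(e)$ to the supports of the other terms has norm at most $Mn/4$. So adding $\pm\xi(e)$ to their sum increases its norm by at least $(1-\varepsilon)Mn-Mn/2$, and the claim follows by induction.

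Now let $\gamma$ be an embedded cycle in $X$. Summing $q$ around $\gamma$ gives
\[(1/2-2\varepsilon)Mn\,|\gamma\cap J|\le|\gamma\setminus J|\max_{s\in S}\norm{q(s)}+D|\gamma|.\]
Since $D\le\varepsilon M$, this is an inequality $|\gamma\cap J|\le C|\gamma\setminus J|$. In particular $J$ contains no cycle, so $a$ and $b$ freely generate a subgroup whose cosets are trees in $X$. They are uniformly properly embedded, because $X$ is locally finite and $G$ permutes them transitively. Thus Theorem \ref{thm:trees}(2) holds.
\end{proof}

\subsection{Integrable measure equivalence}
Let $(\Sigma,m)$ be a measure equivalence coupling of finitely generated groups $G$ and $\Lambda$, with fundamental domains $\Sigma_G$ and $\Sigma_\Lambda$. Let $\chi\colon\Sigma\to\Lambda$ be the $\Lambda$-equivariant map sending $\Sigma_\Lambda$ to $1$. The only integrability we need is that the word length of $\chi(gx)$ is integrable over $x\in\Sigma_\Lambda$, for each $g\in G$. We use two known results.
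\begin{itemize}
\item[(i)] For each countable group $\Gamma$ there is a measure space $\mathcal B$ such that, for all separable dual modules $V$, the space $H^2_b(\Gamma;V)$ is naturally identified with the space of essentially bounded, equivariant, alternating cocycles $\mathcal B^3\to V$ \cite{BM02,Kai03}.
\item[(ii)] The induction map $H^2_b(\Lambda;\ell^2(\Lambda))\to H^2_b(G;L^2(\Sigma))$ is injective \cite{MS06}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:ME}]
Let $q$ be a quasi-cocycle of $\Lambda$ with $[\delta q]\neq0$ in $H^2_b(\Lambda;\ell^1(\Lambda))$. By (i), this class remains non-zero with coefficients in $\ell^2(\Lambda)$. Define
\[Q(g_0,g_1)(\omega)=q\big(\chi(g_0^{-1}\omega),\chi(g_1^{-1}\omega)\big)(1),\qquad\omega\in\Sigma.\]
Its norm in $L^1(\Sigma)$ is the integral over $\Sigma_\Lambda$ of $\norm{q(\chi(g_0^{-1}x),\chi(g_1^{-1}x))}$. This is finite, because $q$ grows at most linearly. By the same computation, $\delta Q$ is bounded in both $L^1(\Sigma)$ and $L^2(\Sigma)$. It is the cocycle induced from $\delta q$, so its class in $H^2_b(G;L^2(\Sigma))$ is non-zero by (ii).

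For $f\in L^\infty(\Sigma_G)$, put $(T_f\phi)(g)=\int_{\Sigma_G}f(y)\phi(gy)\,dm(y)$. This defines bounded equivariant operators $L^p(\Sigma)\to\ell^p(G)$ for $p=1,2$, and countably many of them separate the points of $L^2(\Sigma)$. By (i), some $T_f\delta Q$ has non-zero class with coefficients in $\ell^2(G)$, and hence also in $\ell^1(G)$. It is the coboundary of the $\ell^1(G)$-valued quasi-cocycle $T_fQ$. So the comparison map of $G$ is not injective.

The last assertion follows from \cite{HO13} and Theorem \ref{thm:l1}, since a free subgroup of $G/K$ lifts to $G$.
\end{proof}

\end{document}
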